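\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Reflection positivity and Gaussian fluctuations at almost every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove central limit theorems for lattice models without any information on their phase diagram.
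For every reflection-symmetric nearest-neighbour model on $\Z^d$ with compact spins, ferromagnetic or not,
and for every lattice gauge theory, the energy has Gaussian fluctuations wherever the specific heat is finite,
hence at almost every temperature. This holds in all ergodic reflection positive Gibbs states, and such states always exist.
We also prove Newman's central limit theorem with reflection positivity in place of the FKG inequality,
and apply it to local and global patterns in the Ising model.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Fluctuations in lattice models}
Thermodynamics predicts that an extensive quantity has Gaussian fluctuations, of the order of the square root of the volume,
unless the associated response function diverges. This principle does not refer to any particular model.
The known central limit theorems (CLTs) for Gibbs random fields are much more restrictive.
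They belong mostly to three families; see also the bibliographic notes in \cite{Georgii}.

The first family controls all cumulants, through a cluster expansion or the Lee--Yang theorem \cite{IS}.
Dousse and F\'eray \cite{DF} phrased such bounds in terms of weighted dependency graphs \cite{Feray},
and deduced CLTs for patterns of spins in three perturbative regimes of the Ising model.
The second family assumes a quantitative mixing or projective estimate \cite{Bolthausen,Kunsch,Dedecker}.
Recent developments of these two approaches include \cite{BYY,CR,GP}.
The third comes from Newman \cite{Newman80,Newman83}, who showed that under the FKG inequality a finite susceptibility is enough.
There is also a CLT that is insensitive to phase transitions \cite{CJ}, but it concerns only conditionally centred observables,
and the energy is not one of them.

These methods say nothing about a model without monotonicity at an intermediate temperature,
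where the decay of correlations is itself unknown. Examples are the Heisenberg model, frustrated antiferromagnets
and non-abelian gauge theories. The purpose of this paper is to prove the thermodynamic principle in that generality.
The only structure we use is reflection positivity.

\subsection{Reflection positive states}\label{ssec:RP}
Let $d\ge1$. We consider variables $\sigma_c$, with values in a Polish space $\mathsf S$, indexed either by the vertices or by the edges $c$ of $\Z^d$.
In the second case, reversing an edge acts on its variable by a fixed continuous involution of $\mathsf S$.
For $B\subset\R^d$, let $\F_B$ be the $\sigma$-field generated by the $\sigma_c$ with $c\subset B$.
A function is \emph{local} if it is $\F_B$-measurable for some bounded $B$.
We write $\tau_x$ for the translation by $x\in\Z^d$ and $\theta_i$ for the reflection in the hyperplane $\{x_i=0\}$.
Both act on functions, and $\tau_x$ maps $\F_B$ to $\F_{B+x}$.

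\begin{definition}
A probability measure $\mu$, with expectation $\E$, is \emph{reflection positive} if it is invariant under all $\tau_x$ and $\theta_i$, and
\[\E\big[\overline{\theta_iF}\,F\big]\ge0\qquad\text{for all $i$ and all }F\in L^2(\F_{\{x_i\ge0\}}).\]
\end{definition}

When we speak of Gibbs states, $\mathsf S$ is compact and carries an a priori probability measure of full support, invariant under the involution.
A \emph{cube function} is a real continuous $\F_{[0,1]^d}$-measurable function that is invariant under the $d$ reflections $\tau_{e_i}\theta_i$ of the unit cube.
A cube function $\Phi$ defines a model with formal weight $\exp(\sum_x\tau_x\Phi)$, whose pressure we denote by $P(\Phi)$.
We call $\Phi$ \emph{trivial} if the formal sum $\sum_x\tau_x\Phi$ never changes when a single variable is modified.

Sharing each term of a Hamiltonian equally between the unit cubes that contain it, one obtains in this way:
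\begin{itemize}
\item all nearest-neighbour models with a symmetric continuous pair interaction and an arbitrary one-site potential,
such as the Potts and $O(N)$ models with couplings of either sign;
\item the same models with additional diagonal or plaquette couplings;
\item lattice gauge theories with Wilson's action, for any compact matrix group and any $d\ge2$.
\end{itemize}
Every such model has an ergodic reflection positive Gibbs state. Indeed, almost every ergodic component of a
limit of periodic boundary conditions is one (Proposition~\ref{prop:exist}).
In particular, a translation invariant Gibbs state is reflection positive as soon as it is the only one.

\subsection{Central limit theorems}
Let $\psi$ be a local, square integrable, $\R^q$-valued function.
For a compactly supported Riemann integrable $\varphi:\R^d\to\R^q$, set
\[X_n(\varphi)=n^{-d/2}\sum_{x\in\Z^d}\varphi(x/n)\cdot(\tau_x\psi-\E\psi).\]
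We say that $\psi$ has \emph{normal fluctuations} with covariance matrix $\chi$ if, for every such $\varphi$,
\[X_n(\varphi)\xrightarrow[n\to\infty]{d}\mathcal N\Big(0,\int\varphi\cdot\chi\varphi\Big)\quad\text{and}\quad
\Var X_n(\varphi)\longrightarrow\int\varphi\cdot\chi\varphi .\]
In other words, the fluctuation field converges to white noise. The usual CLT in a growing box is the case $\varphi=\one_{[0,1)^d}$.

The \emph{response} of the model $\Phi$ to a cube function $\psi$ is
\[D(\Phi,\psi)=\limsup_{t\to0}\frac{P(\Phi+t\psi)+P(\Phi-t\psi)-2P(\Phi)}{t^2}\in[0,\infty].\]
It equals the second derivative of $t\mapsto P(\Phi+t\psi)$ at $0$ whenever the latter exists.
Up to normalisation, it is the specific heat if $\psi$ is the energy, and the susceptibility if $\psi$ is the magnetization.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Phi,\psi_1,\dots,\psi_q$ be cube functions with $D(\Phi,\psi_\alpha)<\infty$ for all $\alpha$.
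Then $\psi=(\psi_1,\dots,\psi_q)$ has normal fluctuations in every ergodic reflection positive Gibbs state for $\Phi$.
Moreover $\chi_{\alpha\alpha}\le D(\Phi,\psi_\alpha)$, and $\chi_{\alpha\alpha}>0$ unless $\psi_\alpha$ is trivial.
\end{theorem}

The pressure is convex, and a convex function of one variable is twice differentiable almost everywhere.
Together with Fubini's theorem, this gives a statement with no hypothesis left to check.

\begin{corollary}\label{cor:ae}
Let $\Phi,\psi_1,\dots,\psi_q$ be arbitrary cube functions. For Lebesgue-almost every $t\in\R^q$,
the observable $\psi$ has normal fluctuations in every ergodic reflection positive Gibbs state for $\Phi+t\cdot\psi$.

In particular, let $\Phi$ be non-trivial. For almost every inverse temperature $\beta$ and in every ergodic reflection positive Gibbs state for $\beta\Phi$,
\[n^{-d/2}\sum_{x\in\{0,\dots,n-1\}^d}(\tau_x\Phi-\E\Phi)\xrightarrow[n\to\infty]{d}\mathcal N(0,\chi),\qquad 0<\chi\le\frac{d^2}{d\beta^2}P(\beta\Phi).\]
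\end{corollary}

For instance, the action of four-dimensional $SU(3)$ lattice gauge theory is asymptotically normal at almost every coupling.
So is the energy of the Heisenberg model at almost every temperature, including in the ordered phase, which has no mass gap.
An exceptional set is unavoidable: the variance of the magnetization is superlinear at the critical point of the Ising model.

Our second result concerns arbitrary local observables, and does not require $\mu$ to be a Gibbs state.
It is the analogue of Newman's theorem, with reflection positivity in place of the FKG inequality.

\begin{theorem}\label{thm:summable}
Let $\mu$ be reflection positive and mixing under $\tau_{e_1}$. Let $\psi$ be a local square integrable $\R^q$-valued function such that
\begin{equation}\label{eq:summable}
\sum_{x\in\Z^d}|\Cov(g,\tau_x\psi_{\alpha'})|<\infty\qquad\text{for all }\alpha,\alpha'\text{ and }g\in\{\psi_\alpha,\theta_1\psi_\alpha,\dots,\theta_d\psi_\alpha\}.
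\end{equation}
Then $\psi$ has normal fluctuations, with $\chi_{\alpha\alpha'}=\sum_x\Cov(\psi_\alpha,\tau_x\psi_{\alpha'})$.
\end{theorem}

No rate of mixing is assumed. Translation invariant extremal Gibbs states are always mixing \cite{Georgii}.
Thus, in a reflection positive pure phase, second cumulants alone give the CLT for the number of occurrences of any local pattern.
Mixing cannot be replaced by ergodicity (Remark~\ref{rem:example}).

We give two applications to the problems studied in \cite{DF}. Suppose that the variables sit on vertices and that $2\le|\mathsf S|<\infty$.
A \emph{global pattern} of size $m$ consists of spin values $s_1,\dots,s_m$ and of $d$ total orders $<_1,\dots,<_d$ on $\{1,\dots,m\}$.
An occurrence is a tuple of sites $(x^1,\dots,x^m)$ such that $\sigma_{x^i}=s_i$ for all $i$, and $x^i_k<x^j_k$ whenever $i<_kj$.
Let $N_n$ count the occurrences in $\{0,\dots,n-1\}^d$.
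The CLT for $N_n$ in \cite{DF} is conditional on a lower bound for the variance, verified there for patterns made of $+$ spins only.
We remove this condition and leave the perturbative regimes.

\begin{theorem}\label{thm:global}
Let $\mu$ be a reflection positive Gibbs state, mixing under $\tau_{e_1}$, in which the indicators $\one\{\sigma_x=a\}$ have absolutely summable covariances.
For every global pattern of size $m$ there is an explicit $v>0$ such that $\Var N_n\sim v\,n^{d(2m-1)}$ and
\[\frac{N_n-\E N_n}{\sqrt{\Var N_n}}\xrightarrow[n\to\infty]{d}\mathcal N(0,1).\]
This applies to the $+$ state of the Ising model, for all $d\ge2$ and all $(\beta,h)\ne(\beta_c,0)$.
\end{theorem}

\begin{theorem}\label{thm:critical}
In the critical Ising model in dimension $d\ge5$, every local function that is invariant under the global spin flip has normal fluctuations.
\end{theorem}

Let us describe the proof and its sources. Reflection positivity provides a self-adjoint transfer operator in each direction \cite{OS,FILS}.
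This suggests the theorem of Kipnis and Varadhan \cite{KV} on reversible Markov chains, from which we borrow the duality between a Dirichlet form and an $H_{-1}$ norm.
Their martingale approximation is not available, because the layers of a reflection positive field need not form a Markov chain.
We bound instead the Dirichlet form of the exponential $e^{it(\xi_0+\dots+\xi_k)}$ of a sum over layers (Lemma~\ref{lem:energy}).
This yields a conditional CLT, in the spirit of \cite{DM}, for triangular arrays.
We then sum over one direction at a time, following an idea of Voln\'y \cite{Volny} for martingale difference fields with commuting filtrations.
The pressure enters through the chessboard estimate \cite{FILS}, which rules out the non-Gaussian limits that ergodicity alone would allow.

We do not prove that $\chi$ equals the response, and we do not treat Gibbs states that fail to be reflection positive.

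\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the facts we need on Gibbs states and on the transfer operator.
Section~\ref{sec:criterion} establishes a normality criterion for reflection positive fields.
Section~\ref{sec:clt} derives the four theorems from it.

\medskip
\emph{Note:} events are identified modulo null sets, and $\|h\|$ denotes the $\ell^2$ norm of a finitely supported function $h$ on a lattice.

\section{Preliminaries}\label{sec:prelim}

\subsection{The transfer operator}\label{ssec:transfer}
The material of this subsection is classical \cite{OS,FILS,Biskup}. We include the proofs since we work directly in infinite volume.
Fix a reflection positive $\mu$, a direction $i$ and an integer $b\ge1$, and put
\[\theta=\theta_i,\qquad\tau=\tau_{be_i},\qquad\F_+=\F_{\{x_i\ge0\}},\qquad\F_{\rm sl}=\F_{\{0\le x_i\le b\}}.\]
Note that $\theta\tau=\tau^{-1}\theta$. On $L^2(\F_+)$ we have the nonnegative Hermitian form
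\[(F,G)=\E\big[\overline{\theta F}\,G\big],\qquad\|F\|_\theta=(F,F)^{1/2}\le\|F\|_2 .\]
If $f$ is $\F_{\rm sl}$-measurable, so is its mirror image $f^*=\tau\theta\bar f$. We define $A_fG=f\,\tau G$.

\begin{lemma}\label{lem:OS}
Let $f$ be bounded and $\F_{\rm sl}$-measurable. Then $(F,A_fG)=(A_{f^*}F,G)$ and $\|A_fG\|_\theta\le\|f\|_\infty\|G\|_\theta$.
If moreover $f=f^*\ge0$ and $G$ is bounded, then
\[\|A_fG\|_\theta\le r(f)\|G\|_\theta,\qquad\text{where }r(f)=\limsup_{L\to\infty}\E\Big[\prod_{k=0}^{L-1}\tau^kf\Big]^{1/L}.\]
\end{lemma}

\begin{proof}
The identity follows by applying $\tau^{-1}$ under the expectation.
If an operator $B$ is symmetric for the form, then $\|B^kG\|_\theta^2\le\|G\|_\theta\|B^{2k}G\|_\theta$. Iterating,
\[\|BG\|_\theta\le\|G\|_\theta\,\limsup_{k\to\infty}\|B^kG\|_\theta^{1/k}.\]
For the first bound, take $B=A_{f^*}A_f$, and use $\|B^kG\|_2\le\|f\|_\infty^{2k}\|G\|_2$ and $\|A_fG\|_\theta^2=(G,BG)$.
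For the second, take $B=A_f$, and use $\|B^kG\|^2_\theta=(G,B^{2k}G)\le\|G\|_\infty^2\E[\prod_{l<2k}\tau^lf]$.
\end{proof}

Taking $f=1$, we see that $\tau$ induces a self-adjoint contraction $T$ on the Hilbert space obtained from $(\cdot,\cdot)$ by quotient and completion.
If $b$ is even, $T$ is the square of such an operator, so that $0\le T\le1$.

Let $\I$ be the $\sigma$-field of $\tau$-invariant events.

\begin{lemma}\label{lem:invariant}
Every $A\in\I$ belongs to $\F_+$ and satisfies $\theta\one_A=\one_A$.
\end{lemma}

\begin{proof}
Approximate $\one_A$ in $L^2$ by a local function, and translate this function into the half-space by a power of $\tau$. This shows $A\in\F_+$.
The function $\theta\one_A$ is $\tau$-invariant too, so $F=\one_A-\theta\one_A$ is $\F_+$-measurable.
As $\theta F=-F$, we get $0\le(F,F)=-\E F^2$.
\end{proof}

\subsection{Gibbs states}
We use three standard facts \cite{Georgii}. Weak limits of Gibbs measures on growing tori are Gibbs states.
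Almost every ergodic component of a translation invariant Gibbs state is a Gibbs state.
Finally, boundary conditions change the logarithm of a partition function only by a surface term.
Hence, for cube functions $\Phi,\psi$ and any Gibbs state for $\Phi$,
\begin{equation}\label{eq:pressure}
\frac1{|R|}\log\E\exp\Big(t\sum_{x\in R}\tau_x\psi\Big)\longrightarrow P(\Phi+t\psi)-P(\Phi)
\end{equation}
as all sides of the box $R\subset\Z^d$ tend to infinity.

\begin{proposition}\label{prop:exist}
Let $\mu$ be a weak limit point of the Gibbs measures for a cube function $\Phi$ on the tori $(\Z/2N\Z)^d$.
Then $\mu$ and almost all its ergodic components are reflection positive Gibbs states.
\end{proposition}

\begin{proof}
On the torus, condition on the variables in the hyperplanes $x_i=0$ and $x_i=N$.
The two halves become independent, and their laws are mirror images of each other.
So $\E[\overline{\theta_iF}F]$ is the mean square of the conditional expectation of $F$, when $F$ lives in one half.
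Positivity and the symmetries pass to the limit for continuous local $F$, and then to $L^2$ by density.

If $A$ is translation invariant, Lemma~\ref{lem:invariant} gives $\E[\one_A\theta_iF]=\E[\one_AF]$ for all bounded $F$.
For $F$ in the half-space it also gives $\E[\one_A\overline{\theta_iF}F]=\|\one_AF\|_{\theta}^2\ge0$.
Letting $F$ run through countable dense sets of continuous local functions proves the claim on components.
\end{proof}

The next lemma is the usual lower bound on the variance of a Gibbs field.

\begin{lemma}\label{lem:positive}
Let $\mu$ be a translation invariant Gibbs state and $\psi$ a real continuous $\F_{[0,1]^d}$-measurable function.
Suppose that, for some $c$, the sum $\psi^c$ of the $\tau_x\psi$ with $c\subset x+[0,1]^d$ depends on $\sigma_c$.
Then $\liminf_n\Var X_n(\one_{[0,1)^d})>0$.
\end{lemma}

\begin{proof}
Condition on all variables except those indexed by $c+2z$, $z\in\Z^d$.
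No unit cube contains two of the latter, so they become independent, and each $\tau_x\psi$ involves at most one of them.
The lower limit is therefore at least $2^{-d}\E\Var(\psi^c\mid\sigma_{c'},\,c'\ne c)$.
This is positive, because the finite marginals of $\mu$ have positive densities with respect to the a priori product measure.
\end{proof}

\section{A normality criterion for reflection positive fields}\label{sec:criterion}
Throughout this section $\mu$ is reflection positive and $b$ is \emph{even}.

\subsection{Two estimates on the transfer operator}
We keep the notation of Section~\ref{ssec:transfer}. The Dirichlet form of $G\in L^2(\F_+)$ is $\En(G)=(G,(1-T)G)$.
For a real $\xi\in L^2(\F_{\rm sl})$, we write $\xi_k=\tau^k\xi$ and
\[\eps_\ell(\xi)=\sum_{k\ge\ell}\big[(\xi,T^k\xi)+(\xi^*,T^k\xi^*)\big],\qquad
W_\ell=\xi_0^2+2\sum_{k=1}^\ell\xi_0\xi_k .\]
All terms of $\eps_\ell(\xi)$ are nonnegative, and $\eps_\ell^{1/2}$ satisfies the triangle inequality.
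The first estimate says that this tail controls the interaction of $\xi$ with distant layers.

\begin{lemma}\label{lem:tail}
Assume $\eps_\ell(\xi)<\infty$. For $G\in L^2(\F_+)$ and $\ell'\ge\ell$,
\begin{align}
|\E[\xi_{-\ell-1}G]|&\le\eps_\ell(\xi)^{1/2}\,\En(G)^{1/2},\label{eq:duality}\\
\big\|\E[W_{\ell'}-W_\ell\mid\I]\big\|_1&\le\eps_\ell(\xi).\label{eq:cauchy}
\end{align}
\end{lemma}

\begin{proof}
Since $\xi_{-\ell-1}=\theta\tau^\ell\xi^*$, the left side of \eqref{eq:duality} is $|(T^\ell\xi^*,G)|$.
By the spectral theorem, $T^\ell\xi^*$ lies in the domain of $(1-T)^{-1/2}$, and its image has squared norm
$\sum_{k\ge2\ell}(\xi^*,T^k\xi^*)\le\eps_\ell(\xi)$. The Cauchy--Schwarz inequality gives \eqref{eq:duality}.

Let $A\in\I$ and $k\ge1$. By Lemma~\ref{lem:invariant} and since $T\ge0$,
\[2\,|\E[\one_A\xi_0\xi_k]|=2\,|(\one_A\xi^*,T^{k-1}\one_A\xi)|\le(\one_A\xi,T^{k-1}\one_A\xi)+(\one_A\xi^*,T^{k-1}\one_A\xi^*).\]
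The right side is additive in $A$, as $(\one_A\xi,T^{k-1}\one_A\xi)=\E[\one_A\,\theta\xi\,\xi_{k-1}]$.
Apply the bound to $A=\{\E[\xi_0\xi_k\mid\I]>0\}$ and to its complement, add, and sum over $\ell<k\le\ell'$. This gives \eqref{eq:cauchy}.
\end{proof}

The second estimate replaces the Markov property. It bounds the Dirichlet form of $G$ by the loss of norm under a small oscillating insertion.

\begin{lemma}\label{lem:energy}
If $G$ is $\F_+$-measurable and $|G|\le1$, then for all real $t$,
\[\En(G)\le2\big(\|G\|_\theta^2-\|e^{it\xi}\tau G\|_\theta^2\big)+4t^2\,\E\xi^2.\]
\end{lemma}

\begin{proof}
Let
\[\rho(u)=\|G\|_\theta^2-\|e^{iu\xi}\tau G\|_\theta^2=\|G\|_\theta^2-\E\big[e^{iu(\xi-\theta\xi)}\,\overline{\theta\tau G}\,\tau G\big].\]
Lemma~\ref{lem:OS} shows that $\rho\ge0$ on $\R$. The last expression shows that $|\rho''|\le4\E\xi^2$. Hence
\[\rho(0)\le\rho(0)+\rho(2t)\le2\rho(t)+4t^2\E\xi^2 .\]
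Finally $\rho(0)=(G,(1-T^2)G)\ge\En(G)$, because $0\le T\le1$.
\end{proof}

\subsection{Summing over one direction}
We now let $\xi=\xi^{(n)}$ depend on a parameter $n$, which we omit from the notation. Put $S_m=\xi_0+\dots+\xi_{m-1}$.

\begin{proposition}\label{prop:1d}
Let $\xi^{(n)}\in L^2(\F_{\rm sl})$ be real. Assume that
\begin{enumerate}
\item[(i)] the variables $(\xi^{(n)})^2$ are uniformly integrable;
\item[(ii)] $\lim_{\ell\to\infty}\limsup_{n\to\infty}\eps_\ell(\xi^{(n)})=0$;
\item[(iii)] for each $\ell$ there is $v_\ell\in L^1(\I)$ with
$\displaystyle\lim_{M\to\infty}\limsup_{n\to\infty}\Big\|\frac1M\sum_{k=0}^{M-1}\tau^kW_\ell-v_\ell\Big\|_1=0$.
\end{enumerate}
Then $v_\ell$ converges in $L^1$ to
\begin{equation}\label{eq:v}
v=\lim_{m\to\infty}\lim_{n\to\infty}\frac1m\E[S_m^2\mid\I]\ge0 .
\end{equation}
If $m=m_n$ and $m/n\to\kappa\in(0,\infty)$, then
\begin{equation}\label{eq:conditional}
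\sup_G\Big|\E\Big[\big(e^{iS_m/\sqrt n}-e^{-\kappa v/2}\big)\,\tau^mG\Big]\Big|\xrightarrow[n\to\infty]{}0,
\end{equation}
where the supremum is over $\F_+$-measurable $G$ with $|G|\le1$. Moreover the variables $S_m^2/n$ are uniformly integrable.
\end{proposition}

\begin{proof}
\emph{Step 1: the variance.}
By (iii), $\E[W_\ell\mid\I]\to v_\ell$ in $L^1$ as $n\to\infty$.
By \eqref{eq:cauchy} and (ii), the sequence $(v_\ell)$ is Cauchy in $L^1$. Call $v$ its limit.
The identity $S_m^2=\sum_{k<m}\tau^kW_{m-1-k}$ shows that $\E[S_m^2\mid\I]/m$ is the Ces\`aro mean of the $\E[W_\ell\mid\I]$, $\ell<m$.
This gives \eqref{eq:v}. Combined with \eqref{eq:cauchy}, it also gives
\begin{equation}\label{eq:second}
\E S_{m_n}^2/n\longrightarrow\kappa\,\E v .
\end{equation}

\emph{Step 2: the total Dirichlet form is bounded.}
Set $t=n^{-1/2}$ and $m=m_n$. For $G$ as in the statement and $0\le k\le m$, define
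\[\Gamma_k=e^{-(m-k)t^2v/2}\,e^{itS_k}\,\tau^kG .\]
These functions are bounded by $1$, and $\F_+$-measurable by Lemma~\ref{lem:invariant}. They satisfy
\begin{equation}\label{eq:recursion}
e^{it\xi}\,\tau\Gamma_k=e^{-t^2v/2}\,\Gamma_{k+1}.
\end{equation}
Since $mt^2\to\kappa$ and $v$ is invariant, \eqref{eq:conditional} amounts to $\E\Gamma_m-\E\Gamma_0\to0$.
All estimates below are uniform in $G$ and $k$.

For functions bounded by $1$ we have $\big|\|F\|_\theta^2-\|F'\|_\theta^2\big|\le2\|F-F'\|_1$.
So \eqref{eq:recursion} implies $\|e^{it\xi}\tau\Gamma_k\|_\theta^2\ge\|\Gamma_{k+1}\|_\theta^2-t^2\E v$.
We apply Lemma~\ref{lem:energy} to each $\Gamma_k$. The sum telescopes:
\begin{equation}\label{eq:total}
\sum_{k=0}^{m-1}\En(\Gamma_k)\le2+mt^2\big(2\E v+4\E\xi^2\big)\le C,
\end{equation}
with $C$ independent of $n$. By \eqref{eq:recursion} we also have, for each fixed $r$,
\begin{equation}\label{eq:slow}
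\|\Gamma_{k+r}-\tau^r\Gamma_k\|_1\xrightarrow[n\to\infty]{}0\qquad(0\le k\le m-r).
\end{equation}

\emph{Step 3: a second order expansion.}
Fix a large $\ell$. Put $U_\ell=\xi_{-1}+\dots+\xi_{-\ell}$ and $a_k=\E[e^{itU_\ell}\Gamma_k]$.
Then $a_k-\E\Gamma_k\to0$ as $n\to\infty$, so it is enough to estimate $a_m-a_0$.
By \eqref{eq:recursion} and stationarity,
\[\E\big[e^{itU_\ell}e^{-t^2v/2}\Gamma_{k+1}\big]=\E\big[e^{it(U_\ell+\xi_0)}\tau\Gamma_k\big]=\E\big[e^{itU_{\ell+1}}\Gamma_k\big].\]
Therefore
\[a_{k+1}-a_k=\E\big[(e^{itU_{\ell+1}}-e^{itU_\ell})\Gamma_k\big]+\E\big[e^{itU_\ell}(1-e^{-t^2v/2})\Gamma_{k+1}\big].\]
We expand the first term to second order in $t$. By (i), the remainder is $o(t^2)$.
Observe that $U_{\ell+1}^2-U_\ell^2=\tau^{-\ell-1}W_\ell$.
The second term is $\frac{t^2}2\E[v\Gamma_k]+o(t^2)$, by dominated convergence, \eqref{eq:slow} and the invariance of $v$.
With $Y=\tau^{-\ell-1}W_\ell-v$, we obtain
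\begin{equation}\label{eq:expansion}
a_m-a_0=it\sum_{k=0}^{m-1}\E[\xi_{-\ell-1}\Gamma_k]-\frac{t^2}2\sum_{k=0}^{m-1}\E[Y\Gamma_k]+o(1).
\end{equation}

By \eqref{eq:duality}, \eqref{eq:total} and the Cauchy--Schwarz inequality in $k$,
the first term has modulus at most $(Cmt^2\eps_\ell(\xi))^{1/2}$.

For the second term, note that $Y$ is uniformly integrable in $n$.
By stationarity and \eqref{eq:slow}, $\E[Y\Gamma_k]=\E[(\tau^rY)\Gamma_{k+r}]+o(1)$ for fixed $r$.
Shifting the summation index affects at most $2r$ terms.
So we may replace $Y$ in \eqref{eq:expansion} by $\tau^rY$, and then by $M^{-1}\sum_{r<M}\tau^rY$ for any fixed $M$, at the cost of $o(1)$.
Letting $n\to\infty$ and then $M\to\infty$, hypothesis (iii) yields
\[\limsup_n\,\sup_G|\E\Gamma_m-\E\Gamma_0|\le\Big(C\kappa\limsup_n\eps_\ell(\xi^{(n)})\Big)^{1/2}+\frac\kappa2\|v_\ell-v\|_1 .\]
The right side vanishes as $\ell\to\infty$, which proves \eqref{eq:conditional}.

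Applying \eqref{eq:conditional} to all multiples of $\xi$, we see that $S_m/\sqrt n$ converges in law to a centred Gaussian variable with random variance $\kappa v$.
By \eqref{eq:second} the second moments converge as well, so the squares are uniformly integrable.
\end{proof}

\subsection{Summing over all directions}
Let $\Psi\in L^2(\F_{[0,b]^d})$ be $\R^q$-valued. Write $\Psi_x=\tau_{bx}\Psi$, and $\Psi(h)=\sum_xh_x\cdot\Psi_x$ for finitely supported $h:\Z^d\to\R^q$.
Let $\I_j$ be the $\sigma$-field of events invariant under $\tau_{be_1},\dots,\tau_{be_j}$.
We write $\eps^j_\ell$ for the tail $\eps_\ell$ in direction $j$. We make two hypotheses.

\begin{enumerate}
\item[(H1)] There is a constant $K$ such that $\E[\Psi(h)^2\mid\I_1]\le K\|h\|^2$ almost surely, for every $h$.
\item[(H2)] For $1\le j\le d$ and $L=(L_1,\dots,L_{j-1})$, let $R=\prod_{i<j}\{0,\dots,L_i-1\}\times\{0\}^{d-j+1}$.
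Let $\xi_L$ be any one of the $q$ components of $|R|^{-1/2}\sum_{x\in R}\Psi_x$. Then
\[\lim_{\ell\to\infty}\ \limsup_{\min L\to\infty}\eps^j_\ell(\xi_L)=0 .\]
For $j=1$ there is no inner limit.
\end{enumerate}

Let $\mathcal D_j$ be the space of $\R^q$-valued functions on $\R^j\times\Z^{d-j}$ whose components are linear combinations of indicators of sets $B\times\{y\}$,
with $B$ a product of bounded intervals $[u,u')$. For $\varphi\in\mathcal D_j$ we put
\[X^j_n(\varphi)=n^{-j/2}\sum_{x\in\Z^j}\sum_{y\in\Z^{d-j}}\varphi(x/n,y)\cdot\Psi_{(x,y)},\qquad\|\varphi\|^2=\sum_y\int|\varphi(u,y)|^2du .\]
So the first $j$ directions are macroscopic and the others are microscopic.

\begin{theorem}[Normality criterion]\label{thm:criterion}
Under \emph{(H1)} and \emph{(H2)}, there is a bounded $\I_d$-measurable nonnegative matrix $\Sigma$ with the following property.
For every $\varphi\in\mathcal D_d$ and every bounded $\I_d$-measurable $H$,
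\[\E\big[He^{iX^d_n(\varphi)}\big]\longrightarrow\E\Big[H\exp\Big(-\frac12\int\varphi\cdot\Sigma\varphi\Big)\Big],\]
and the variables $X_n^d(\varphi)^2$ are uniformly integrable.
\end{theorem}

\begin{proof}
We prove the following statement by induction on $j\in\{1,\dots,d\}$. The case $j=d$ is the theorem.

\smallskip
$(\mathrm C_j)$ \emph{There are $\I_j$-measurable matrices $\Sigma_j(y,y')=\Sigma_j(y',y)^{\mathsf T}$, for $y,y'\in\Z^{d-j}$,
with $\tau_{b(0,z)}\Sigma_j(y,y')=\Sigma_j(y+z,y'+z)$, such that the bilinear form
\[Q_j(\varphi,\varphi')=\sum_{y,y'}\int\varphi(u,y)\cdot\Sigma_j(y,y')\varphi'(u,y')\,du\]
has the following properties for all $\varphi\in\mathcal D_j$:
\begin{enumerate}
\item[(a)] $0\le Q_j(\varphi,\varphi)\le K\|\varphi\|^2$ almost surely;
\item[(b)] $\E[He^{iX_n^j(\varphi)}]\to\E[He^{-Q_j(\varphi,\varphi)/2}]$ for every bounded $\I_j$-measurable $H$;
\item[(c)] the variables $X_n^j(\varphi)^2$ are uniformly integrable.
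\end{enumerate}}
\smallskip

To start, we let $\Sigma_0(y,y')=\Psi_y\Psi_{y'}^{\mathsf T}$, so that $Q_0(\varphi,\varphi')=X_n^0(\varphi)X_n^0(\varphi')$.
Fix $j\ge1$, assume $(\mathrm C_{j-1})$ if $j\ge2$, and work in direction $j$.
Take $\varphi\in\mathcal D_{j-1}$ supported where the $j$-th coordinate is $0$, and let $\varphi_k$ be its translate by $k$ in that coordinate.
We apply Proposition~\ref{prop:1d} to $\xi^{(n)}=X_n^{j-1}(\varphi)$, for which $\xi_k=X_n^{j-1}(\varphi_k)$.

Condition (i) is trivial for $j=1$, and is (c) otherwise.
Condition (ii) follows from (H2) and the triangle inequality, since $\xi^{(n)}$ is a linear combination of a fixed number of
lateral translates of variables $\xi_L$, with bounded coefficients and $\min L\to\infty$.

We claim that (iii) holds with $v_\ell=\E[w_\ell\mid\I_j]$, where
\[w_\ell=Q_{j-1}(\varphi,\varphi)+2\sum_{k=1}^\ell Q_{j-1}(\varphi,\varphi_k).\]
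For $j=1$ we have $w_\ell=W_\ell$, and this is the ergodic theorem. Let $j\ge2$ and fix $M$.
By (b), the vector $(\xi_k)_{0\le k<M+\ell}$ converges in law, jointly with $v_\ell$, to a vector $Z$ defined on an extension of the probability space.
Conditionally on $\I_{j-1}$, this vector is centred Gaussian with covariance $\Xi(k,k')=Q_{j-1}(\varphi_k,\varphi_{k'})$.
The $\varphi_k$ have disjoint supports, so (a) bounds the operator norm of $\Xi$ by $K\|\varphi\|^2$. By (c),
\[\lim_{n\to\infty}\Big\|\frac1M\sum_{k<M}\tau^kW_\ell-v_\ell\Big\|_1=\Big\|\frac1MZ\cdot BZ-v_\ell\Big\|_1,\]
where $B$ is a symmetric matrix with entries in $\{0,1\}$, of which $M(2\ell+1)$ are nonzero.
Given $\I_{j-1}$, the variance of $M^{-1}Z\cdot BZ$ is
\[\frac2{M^2}\operatorname{tr}\big((B\Xi)^2\big)\le\frac{2(2\ell+1)K^2\|\varphi\|^4}{M}.\]
Its conditional mean is $M^{-1}\sum_{k<M}\tau^kw_\ell$, which converges in $L^1$ by the ergodic theorem.
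The limit is $\E[w_\ell\mid\I_j]$, because $w_\ell$ is $\I_{j-1}$-measurable and translations commute. This proves the claim.

Proposition~\ref{prop:1d} thus applies, and gives a limit $v=v(\varphi)$.
Identify $\varphi$ with a function on $\R^{j-1}\times\Z^{d-j}$. Then $v_\ell$ is the quadratic form in $\varphi$ with kernel
\[\sum_{|k|\le\ell}\E\big[\Sigma_{j-1}\big((0,y),(k,y')\big)\,\big|\,\I_j\big].\]
By polarization these kernels converge entrywise in $L^1$ as $\ell\to\infty$. We define $\Sigma_j(y,y')$ as the limit.
It is symmetric and covariant under translations, and $v(\varphi)$ is the associated quadratic form.
Since $v(\varphi)$ is measurable with respect to $\I_j\subset\I_1$, we may condition on $\I_j$ in \eqref{eq:v} and use (H1).
This gives $0\le v(\varphi)\le K\|\varphi\|^2$.

Now let $\varphi\in\mathcal D_j$. Cut the $j$-th axis into consecutive intervals $I_1,\dots,I_p$ on which $\varphi$ does not depend on the $j$-th coordinate,
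and let $\varphi^1,\dots,\varphi^p$ be its values there. Then
\[X_n^j(\varphi)=\sum_{a=1}^p\frac1{\sqrt n}\sum_{k\in\Z\cap nI_a}\tau^kX_n^{j-1}(\varphi^a),\qquad Q_j(\varphi,\varphi)=\sum_{a=1}^p|I_a|\,v(\varphi^a).\]
Properties (a) and (c) follow from what we have just shown.
For (b), note that $H$ and the terms with $a\ge2$ are measurable with respect to the half-space to the right of the first block of layers.
By a translate of \eqref{eq:conditional}, we may replace the exponential of the first term by $e^{-|I_1|v(\varphi^1)/2}$.
This factor is $\I_j$-measurable and can be absorbed into $H$. Repeating the argument for $a=2,\dots,p$ proves (b).
\end{proof}

\begin{remark}\label{rem:example}
The conditioning in (H1) is essential. Let $\sigma_{(x,y)}=a_xb_y$ on $\Z^2$, where the $a_x$ and $b_y$ are independent uniform signs.
Product fields of this kind are standard counterexamples for martingale difference fields \cite{WW}.
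This one is ergodic and reflection positive, and its spins are pairwise uncorrelated.
Yet the normalised sum over a square converges to a product of two independent Gaussian variables.
\end{remark}

\section{Central limit theorems}\label{sec:clt}
We write $\bar\psi(h)=\sum_xh_x\cdot(\tau_x\psi-\E\psi)$. In both of the next two subsections we will have, for some constant $K_0$,
\begin{equation}\label{eq:L2}
\|\bar\psi(h)\|_2^2\le K_0\|h\|^2\qquad\text{for all }h.
\end{equation}
This implies $\limsup_n\|X_n(\varphi)\|_2^2\le K_0\int|\varphi|^2$ for Riemann integrable $\varphi$.
It is then enough to prove normal fluctuations for step functions $\varphi\in\mathcal D_d$.

\subsection{Summable covariances}

\begin{proof}[Proof of Theorem~\ref{thm:summable}]
Hypothesis \eqref{eq:summable} gives \eqref{eq:L2}. For step functions it also gives $\Var X_n(\varphi)\to\int\varphi\cdot\chi\varphi$, with $\chi$ as in the statement.
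Translating $\psi$ changes $X_n(\varphi)$ by $o(1)$ in $L^2$, so we may assume that $\psi$ is $\F_{[0,r]^d}$-measurable with $r\ge1$.
For an even $b>r$, let
\[\Psi=\sum_{x\in\{0,\dots,b-r\}^d}(\tau_x\psi-\E\psi).\]
By mixing, $\I_1$ is trivial, so (H1) follows from \eqref{eq:L2}.

To check (H2), let $\xi=\Psi(h)$ with $h$ supported on $\{x_j=0\}$. In direction $j$ we have
\[(\xi,T^k\xi)=\E[\theta\xi\,\tau^k\xi],\qquad(\xi^*,T^k\xi^*)=\E[\theta\xi\,\tau^{-k-2}\xi].\]
Expanding these covariances and using $2|h_x||h_{x'}|\le|h_x|^2+|h_{x'}|^2$, we find
\[\eps^j_\ell(\xi)\le\|h\|^2\sum_{x:\,|x_j|\ge\ell}\ \sum_{\alpha,\alpha'}\big|\Cov\big(\theta_j\Psi_{0,\alpha},\Psi_{x,\alpha'}\big)\big| .\]
The sum tends to $0$ as $\ell\to\infty$, by \eqref{eq:summable}.

By Theorem~\ref{thm:criterion}, the variable $X_n^d(\varphi(b\,\cdot))$ converges to a centred Gaussian law, together with its variance.
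The limiting variance is not random, since $\I_d$ is trivial.
On the other hand, \eqref{eq:L2} gives
\[\limsup_n\big\|X_n(\varphi)-X_n^d(\varphi(b\,\cdot))\big\|_2^2\le K_0\,\frac{dr}b\int|\varphi|^2 .\]
Letting $b\to\infty$ concludes the proof.
\end{proof}

\subsection{Finite response}
We first need the chessboard estimate of \cite{FILS}, in a conditional and infinite volume form.
In this subsection, $\I_1$ is the $\sigma$-field of events invariant under $\tau_{2e_1}$.

\begin{lemma}\label{lem:chess}
Let $\mu$ be a reflection positive Gibbs state for $\Phi$, and $\psi$ a cube function with $D=D(\Phi,\psi)<\infty$.
Then $\E[\bar\psi(h)^2\mid\I_1]\le D\|h\|^2$ almost surely, for every finitely supported $h:\Z^d\to\R$.
\end{lemma}

\begin{proof}
Write $\psi(h)=\sum_xh_x\tau_x\psi$ and $p(t)=P(\Phi+t\psi)-P(\Phi)$. We show that
\begin{equation}\label{eq:chess}
\log\E\big[e^{\psi(h)}\mid\I_1\big]\le\sum_xp(h_x).
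\end{equation}
After an even translation, $h$ is supported in $\{0\le x_1<m\}$ with $m$ even.
We use Lemma~\ref{lem:OS} in direction $1$, with $b=1$.
Write $e^{\psi(h)}=\prod_{k<m}\tau_{ke_1}f_k$, where $f_k$ comes from the layer $x_1=k$ of $h$.
As $\psi$ is a cube function, $f_k=f_k^*>0$. For $A\in\I_1$, Lemma~\ref{lem:invariant} gives $\|\one_A\|_\theta^2=\mu(A)$ and
\[\E\big[\one_Ae^{\psi(h)}\big]=(\one_A,A_{f_0}\cdots A_{f_{m-1}}\one_A)\le\mu(A)\prod_{k<m}r(f_k).\]
By definition,
\[\log r(f_k)=\limsup_{L_1\to\infty}\frac1{L_1}\log\E\exp\psi\big(\one_{[0,L_1)}\otimes h(k,\cdot)\big).\]
We bound this last expectation in the same way in direction $2$, with $A$ the whole space, and continue up to direction $d$.
In the end, the left side of \eqref{eq:chess} is at most
\[\sum_x\ \limsup_{L_1\to\infty}\cdots\limsup_{L_d\to\infty}\frac1{|R|}\log\E\,e^{h_x\psi(\one_R)},\qquad R=\prod_i\{0,\dots,L_i-1\}.\]
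By \eqref{eq:pressure}, this proves \eqref{eq:chess}.

The function $p$ is convex and $D<\infty$, so $p$ is differentiable at $0$.
Apply \eqref{eq:chess} to $h=t\delta_x$ and let $t\to0$ from both sides. This shows $\E[\tau_x\psi\mid\I_1]=p'(0)=\E\psi$.
Next add the inequalities \eqref{eq:chess} for $th$ and $-th$, divide by $t^2$ and let $t\to0$.
This gives $\Var(\psi(h)\mid\I_1)\le D\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=2$ and $\Psi=\sum_{x\in\{0,1\}^d}(\tau_x\psi-\E\psi)$.
Lemma~\ref{lem:chess} and the triangle inequality give \eqref{eq:L2} and (H1).

To check (H2), fix one component of $\Psi$. Let $V(L_1,\dots,L_d)$ be the variance of its sum over a box with sides $L_1,\dots,L_d$, divided by $L_1\cdots L_d$.
By (H1), $V$ is bounded. Fix a direction $j$ and all sides but the $j$-th, and let $\xi$ be the normalised sum over one layer of the box.
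The symmetry of $\psi$ gives $\xi^*=\xi$. Hence
\[c_k:=\E[\xi_0\xi_k]=(\xi,T^{k-1}\xi)\ge0\quad(k\ge1),\qquad V=\E\xi^2+2\sum_{k\ge1}\Big(1-\frac k{L_j}\Big)_+c_k .\]
This has two consequences. First, $V$ is nondecreasing in each of its arguments. Second, for the variable $\xi_L$ of (H2),
\[\eps_\ell^j(\xi_L)=2\sum_{k>\ell}c_k\le V_*-V(L,\ell,1,\dots,1),\qquad V_*=\sup_{L',\,m}V(L',m,1,\dots,1).\]
By monotonicity, the right side tends to $0$ when $\min L\to\infty$ and $\ell\to\infty$. This is (H2).

Let $\varphi\in\mathcal D_d$. By \eqref{eq:L2}, $X_n(\varphi)-X_n^d(\varphi(2\,\cdot))\to0$ in $L^2$.
So Theorem~\ref{thm:criterion} shows that $X_n(\varphi)^2$ is uniformly integrable, and that
\[\E\big[He^{iX_n(\varphi)}\big]\longrightarrow\E\Big[H\exp\Big(-\frac12\int\varphi\cdot\chi\varphi\Big)\Big],\qquad\chi=2^{-d}\Sigma,\]
for all bounded $\I_d$-measurable $H$.
Again by \eqref{eq:L2}, $\tau_{e_i}X_n(\varphi)-X_n(\varphi)\to0$ in $L^2$.
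Therefore the limit above is unchanged when $H$ is replaced by $\tau_{e_i}H$, which is also $\I_d$-measurable.
It follows that $\chi$ is invariant under all translations, and by ergodicity it is constant. Thus $\psi$ has normal fluctuations.

Since the variances converge, Lemma~\ref{lem:chess} gives $\chi_{\alpha\alpha}\le D(\Phi,\psi_\alpha)$,
and Lemma~\ref{lem:positive} gives $\chi_{\alpha\alpha}>0$ when $\psi_\alpha$ is non-trivial.
\end{proof}

\begin{remark}
Ergodicity was used only to make $\chi$ constant. In any reflection positive Gibbs state, in particular in any limit of periodic boundary conditions,
the limit is a white noise whose covariance may depend on the ergodic component.
Apart from the positivity of $\chi$, the Gibbs property was used only through \eqref{eq:pressure}.
\end{remark}

\subsection{Occurrences of patterns}

\subsubsection{Global patterns}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
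Let $\psi_a=\one\{\sigma_0=a\}$ and $\pi_a=\E\psi_a>0$, and put $\Pi=\prod_i\pi_{s_i}$.
By Theorem~\ref{thm:summable}, $\psi=(\psi_a)_{a\in\mathsf S}$ has normal fluctuations, and \eqref{eq:L2} holds.
Let $J$ be the indicator of the set of $(u^1,\dots,u^m)\in[0,1)^{dm}$ whose coordinates are ordered as the pattern requires.
With $Y^a_x=\tau_x\psi_a-\pi_a$, we have $n^{-d(m-1/2)}N_n=\sum_{I\subset\{1,\dots,m\}}\Theta_I(J)$, where
\[\Theta_I(J)=n^{-d(m-1/2)}\sum_{x^1,\dots,x^m}J\Big(\frac{x^1}n,\dots,\frac{x^m}n\Big)\prod_{i\in I}Y^{s_i}_{x^i}\prod_{i\notin I}\pi_{s_i}.\]
The term $I=\emptyset$ is deterministic.

Let $i\in I$. We sum over $x^i$ first, using \eqref{eq:L2}, and bound the other factors by $1$.
By the Minkowski and Cauchy--Schwarz inequalities, for every Riemann integrable $J'$ supported in $[0,1)^{dm}$,
\[\limsup_n\|\Theta_I(J')\|_2^2\le K_0\int|J'|^2 .\]
Suppose that $|I|\ge2$ and that $J'$ is the indicator of a product of $m$ boxes.
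Then $\Theta_I(J')$ is the product of a variable $X_n(\varphi)$, whose square is uniformly integrable, and of a bounded variable that tends to $0$ in probability.
So it tends to $0$ in $L^2$. Approximating $J$ by step functions, we get $\Theta_I(J)\to0$ in $L^2$ whenever $|I|\ge2$.

For $I=\{i\}$, the Riemann sums of $J$ over the variables other than $u^i$ converge uniformly on $[0,1)^d$ to
\[J_i(u)=\prod_{k=1}^d\frac{u_k^{\,r_k(i)-1}(1-u_k)^{m-r_k(i)}}{(r_k(i)-1)!\,(m-r_k(i))!},\]
where $r_k(i)$ is the rank of $i$ for the order $<_k$. Altogether,
\[n^{-d(m-1/2)}(N_n-\E N_n)-X_n(\varphi)\xrightarrow{L^2}0,\qquad\text{with }\varphi_a=\frac\Pi{\pi_a}\,\one_{[0,1)^d}\sum_{i:\,s_i=a}J_i .\]
This proves the convergence, with $v=\int\varphi\cdot\chi\varphi$.

It remains to see that $v>0$. By Lemma~\ref{lem:positive}, $z\cdot\chi z>0$ unless all entries of $z\in\R^{\mathsf S}$ are equal.
The $J_i$ are linearly independent, since as functions of $u_1$ they are multiples of distinct Bernstein polynomials of degree $m-1$.
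Hence, for $a\ne s_1$, the polynomial $\varphi_{s_1}-\varphi_a$ is not zero, and $v>0$.

The $+$ state of the Ising model is translation invariant and extremal, hence mixing.
It is a limit of measures in symmetric boxes, hence reflection positive by the argument of Proposition~\ref{prop:exist}.
Its truncated two-point function decays exponentially for all $(\beta,h)\ne(\beta_c,0)$.
This result was completed by Duminil-Copin, Goswami and Raoufi \cite{DGR}, where references for the other regimes are given.
\end{proof}

\subsubsection{Local patterns at the critical point}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The Gibbs state at $(\beta_c,0)$ is unique \cite{ADS}, so it is mixing and reflection positive. Write $\sigma_A=\prod_{x\in A}\sigma_x$.
We use the following inequality of Newman \cite{Newman75}, valid for Ising ferromagnets in zero field.
Let $|C|$ be even, and let $\mathcal C$ be a collection of partitions of $C$ into two parts, such that every pairing of $C$ refines a member of $\mathcal C$. Then
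\[\E\sigma_C\le\sum_{\{C_1,C_2\}\in\mathcal C}\E\sigma_{C_1}\E\sigma_{C_2}.\]
Let $A$ and $B$ be disjoint and put $\Delta=\sum_{a\in A,\,a'\in B}\E[\sigma_a\sigma_{a'}]$.
If $A'\subset A$ and $B'\subset B$ are odd, every pairing of $A'\cup B'$ has a pair joining $A'$ to $B'$, so $\E[\sigma_{A'}\sigma_{B'}]\le\Delta$.
If $A$ and $B$ are even, a pairing of $A\cup B$ either refines $\{A,B\}$ or has such a pair.
Together with Griffiths' inequality, this gives
\[0\le\Cov(\sigma_A,\sigma_B)\le\sum_{a\in A,\,a'\in B}\E[\sigma_a\sigma_{a'}]\,\E[\sigma_{A\setminus\{a\}}\sigma_{B\setminus\{a'\}}]\le\Delta^2 .\]
The infrared bound \cite{FSS} implies $\sum_x\E[\sigma_0\sigma_x]^2<\infty$ at $\beta_c$ when $d\ge5$.
A local function invariant under the spin flip is a finite linear combination of $\sigma_A$ with $|A|$ even, and so are its reflections.
Therefore \eqref{eq:summable} holds, and Theorem~\ref{thm:summable} applies.
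\end{proof}

\end{document}
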